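\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title{Vanishing Viscosity Limits for 2D Flows\\ under $L^1$ Bounds at the Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Cal}{\mathcal}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
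\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
For circularly symmetric flow in a disk with rotating boundary, Lopes Filho,
Mazzucato, Nussenzveig Lopes and Taylor \cite{LMNT} showed that the vorticity
stays bounded in $L^1$ and concentrates on the wall as the viscosity $\nu$
tends to zero. We prove that bounds of this strength force convergence to the
Euler flow in every smooth bounded planar domain, with no symmetry assumption.
The squared $L^2$ error is at most $C(1+L)/\log(1/\nu)$, where $L$ is the
space-time $L^1$ norm of the product of velocity and vorticity. If $L$ stays
bounded, then for any data of finite energy the viscous flows are strongly
precompact, and their limits solve the Euler equation up to the boundary.
The main tool is a nonlinear Hardy inequality, proved by means of analytic
capacity. We also give a criterion involving only the vorticity, and a version
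in three dimensions.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\Omega\subset\RR^2$ be a bounded connected open set with smooth boundary.
Our subject is the Navier-Stokes equation on $(0,T)\times\Omega$,
\beq
\pa_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\quad
\dv u^\nu=0,
\label{1.1}
\eeq
with the no-slip condition on a wall that may slide along itself:
\beq
u^\nu=g\ \text{ on }\ (0,T)\times\pa\Omega.
\label{1.2}
\eeq
Here $g\in C^\infty([0,T]\times\pa\Omega)$ is tangent to $\pa\Omega$. A wall at
rest, a rotating disk and a pair of rotating concentric circles are all
included. Let $H$ be the space of divergence free $L^2$ fields tangent to
$\pa\Omega$. The initial data satisfy
\beq
u^\nu(0)=u_0^\nu\in H,\quad u_0^\nu\to u_0\ \text{ in }\ L^2(\Omega),
\label{1.3}
\eeq
and need not be compatible with $g$. There is a unique solution in
$C([0,T],H)\cap L^2(0,T;H^1)$, and it is smooth for $t>0$. We write
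$\omega^\nu=\rot u^\nu$. If $u_0\in C^\infty(\Ombar)$, the Euler equation has a
global smooth solution $u^E$ with initial value $u_0$, and the vanishing
viscosity problem asks whether
\beq
\lim_{\nu\searrow0}\ \sup_{0\le t\le T}\|u^\nu(t)-u^E(t)\|_{L^2(\Omega)}=0.
\label{1.4}
\eeq

For circularly symmetric flows, (\ref{1.1}) reduces to a heat equation, and
(\ref{1.4}) is analyzed in great detail in \cite{LMNT}. In that case, for fixed
smooth data,
\beq
\|u^\nu(t)\|_{L^\infty(\Omega)}+\|\omega^\nu(t)\|_{L^1(\Omega)}\le C,
\label{1.5}
\eeq
and a vortex sheet forms on $\pa\Omega$. The authors of \cite{LMNT} conclude that
vortex sheets set the level of regularity at which the general problem has to
be treated. This raises the question of whether such regularity is enough.

Without symmetry, (\ref{1.4}) is known for short times when the data are
analytic, or irrotational near the wall \cite{SC}, \cite{M}. In general one has
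conditional results. Kato \cite{K} showed that (\ref{1.4}) is equivalent to the
vanishing of the dissipation in a layer of width $\sim\nu$. Later criteria
involve tangential derivatives \cite{W}, the wall friction \cite{BT}, \cite{Ke},
one sign of the vorticity \cite{CKV}, or the continuity of the velocity at the
wall \cite{CEIV}, \cite{DN}, \cite{QE}. Each of these asks that some quantity
tend to zero near $\pa\Omega$.

Three works are closer to ours. Kelliher \cite{Ke} proved that $L^p$ bounds on
$\omega^\nu$ with $p>1$ are in general incompatible with (\ref{1.4}), and that
an $L^1$ bound together with (\ref{1.4}) yields convergence of the vorticity as
a measure. (A remark there addresses the stronger hypothesis of an $L^1$ bound
on the full gradient.) Constantin, Lopes Filho, Nussenzveig Lopes and Vicol
\cite{CLNV} assumed interior $L^1$ bounds and non-concentration of the
vorticity, and showed that weak limits solve the Euler equation in the interior.
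This does not identify the limit, since weak-strong uniqueness fails for such
solutions \cite{BSW}. De Rosa and Inversi \cite{DI} used strong traces of the
normal velocity to treat the wall for Euler solutions in $BV\cap L^\infty$.

Our hypotheses concern the Lamb vector $\omega u^\perp$, which is the nonlinear
term in (\ref{1.1}) up to a gradient:
\beq
u\cdot\nabla u=\omega u^\perp+\tfrac12\nabla|u|^2,\quad u^\perp=(-u_2,u_1).
\label{1.6}
\eeq
Let $d$ be the distance to $\pa\Omega$, let $\Gamma_r=\{x\in\Omega:d(x)<r\}$, and
let $n$ be a smooth gradient field on $\Ombar$ equal to $\nabla d$ near
$\pa\Omega$. The basic result is kinematic.

\begin{theorem}\label{t1.1}
Every $u\in H\cap C^\infty(\Ombar)$ satisfies
\beq
\int_\Omega\frac{|u|\,|u\cdot n|}{d}\le
C_\Omega\int_\Omega\bigl(|u|\,|\rot u|+|u|^2\bigr).
\label{1.7}
\eeq
\end{theorem}

There are two obstacles to proving (\ref{1.7}). Singular integral estimates fail
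in $L^1$, and the right side gives no information on $\rot u$ where $u$ is small.
We overcome the second by Tolsa's theorem on analytic capacity \cite{T}.
Now set
\beq
L(\nu)=\int_0^T\!\!\int_\Omega|u^\nu|\,|\omega^\nu|\,dx\,dt.
\label{1.8}
\eeq
This is bounded whenever (\ref{1.5}) holds.

\begin{theorem}\label{t1.2}
{\rm(a)} If $u_0\in H\cap C^\infty(\Ombar)$, then, for small $\nu$,
\beq
\sup_{t\le T}\|u^\nu-u^E\|_{L^2}^2+\nu\int_0^T\|\omega^\nu\|^2_{L^2}\,dt
\le C\|u_0^\nu-u_0\|^2_{L^2}+C\,\frac{1+L(\nu)}{\log(1/\nu)}.
\label{1.9}
\eeq
In particular, (\ref{1.4}) holds as soon as $L(\nu)=o(\log(1/\nu))$.

{\rm(b)} Let $u_0\in H$ be arbitrary, and let $L(\nu)$ be bounded along a
sequence $\nu\searrow0$. Then a subsequence of $u^\nu$ converges in the norm of
$L^2((0,T)\times\Omega)$. The limit $u$ satisfies
\beq
\int_\Omega u(t)\cdot\Phi(t)-\int_\Omega u_0\cdot\Phi(0)
=\int_0^t\!\!\int_\Omega\bigl(u\cdot\pa_t\Phi+u\otimes u:\nabla\Phi\bigr)
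\label{1.10}
\eeq
for all $t\le T$ and all divergence free $\Phi\in C^\infty([0,T]\times\Ombar)$
tangent to $\pa\Omega$.
\end{theorem}

The test fields in (\ref{1.10}) need not vanish on the wall, so $u$ is a
boundary-coupled weak solution in the terminology of \cite{LNX}. No sign or
non-concentration condition is placed on the vorticity.

For smooth $u_0$ the hypothesis can be confined to Kato's layers, and it can be
replaced by one that does not mention the velocity. For $K\ge1$, put
\beq
\aligned
L_K&=\limsup_{\nu\searrow0}\int_0^T\!\!\int_{\Gamma_{K\nu}}|u^\nu|\,|\omega^\nu|\,dx\,dt,\\
M_K&=\limsup_{\nu\searrow0}\int_{\Gamma_{K\nu}}
\Bigl(\int_0^T|\omega^\nu|^2\,dt\Bigr)^{1/2}dx.
\endaligned
\label{1.11}
\eeq
The energy estimate gives $L_K\le CK$ and $M_K\le CK^{1/2}$.

\begin{theorem}\label{t1.3}
If $u_0\in H\cap C^\infty(\Ombar)$, the following are equivalent:

{\rm(i)} the limit (\ref{1.4}) holds;

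{\rm(ii)} $\liminf_{K\to\infty}L_K/\log K=0$;

{\rm(iii)} $\liminf_{K\to\infty}M_K/\sqrt{\log K}=0$;

{\rm(iv)} $L_K=M_K=0$ for all $K$.

\noindent
In particular, (\ref{1.4}) holds if $\omega^\nu$ is bounded in
$L^1(\Omega;L^2(0,T))$.
\end{theorem}

These theorems do not settle the vanishing viscosity problem, because we do not
prove that $L(\nu)$, $L_K$ or $M_K$ obeys such bounds for general data. We also
do not know whether a bound on $\omega^\nu$ in $L^\infty(0,T;L^1(\Omega))$ alone
is sufficient. What the theorems show is that no smallness, compactness or
structure is needed beyond bounds at the level of vortex sheets. The boundary
layer may detach, as in the computations of \cite{CB}, or develop sublayers, as
in \cite{GN}. Convergence persists unless the mass of the Lamb vector diverges
at least logarithmically.

The paper is organized as follows. In \S\ref{sec:2} we relate (\ref{1.4}) to the
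wall friction. In \S\ref{sec:3} we show that fields with small Lamb vector are
close to potential flows, and in \S\ref{sec:4} we deduce Theorem \ref{t1.1}.
Theorem \ref{t1.2} is proved in \S\ref{sec:5}, and Theorem \ref{t1.3} in
\S\S\ref{sec:5}--\ref{sec:6}. In \S\ref{sec:7} we recover the Sobolev convergence
and the vorticity concentration of \cite{LMNT} from (\ref{1.5}) alone.
Section \ref{sec:8} treats three-dimensional flows.

\section{Wall friction}\label{sec:2}

This section collects standard material in the form we need. Throughout, $\nu$
and $r$ are small, constants do not depend on them, and $\|\cdot\|$ is the norm
of $L^2(\Omega)$. Let $\Cal T$ be the class of test fields in Theorem
\ref{t1.2}(b). Fix a smooth $\chi:\RR\to[0,1]$, equal to $1$ on $(-\infty,1/2]$
and to $0$ on $[1,\infty)$, and put $\theta_r(s)=s\chi(s/r)$.

Given a smooth tangent field $\phi$ on $[0,T]\times\pa\Omega$, extend it to a
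field $U$ that is constant along normals. Following \cite{K}, set
\beq
\Phi_r=\dv\bigl(\theta_r(d)(U\otimes n-n\otimes U)\bigr)
=\theta_r'(d)U+\theta_r(d)\dv(U\otimes n-n\otimes U).
\label{2.1}
\eeq
Then $\Phi_r\in\Cal T$ equals $\phi$ on the wall, vanishes for $d\ge r$, and
satisfies
\beq
|\Phi_r|+|\pa_t\Phi_r|+|\nabla\Phi_r-\theta_r''(d)\,U\otimes n|\le C\|\phi\|_{C^2},
\quad |\theta_r''|\le C/r.
\label{2.2}
\eeq

Take $\phi=g$ and $\tilde u=u^\nu-\Phi_r$. Since
$\|\tilde u\|_{L^2(\Gamma_r)}\le Cr\|\nabla\tilde u\|$, testing (\ref{1.1}) with
$\tilde u$ gives
$$
\frac12\frac d{dt}\|\tilde u\|^2+\nu\|\nabla\tilde u\|^2
\le Cr\|\nabla\tilde u\|^2+C(r^{1/2}+\nu r^{-1/2})\|\nabla\tilde u\|.
$$
Choosing $r$ to be a small multiple of $\nu$, we obtain
\beq
\sup_{t\le T}\|u^\nu\|^2+\nu\int_0^T\|\nabla u^\nu\|^2\,dt\le C.
\label{2.3}
\eeq
Integration along normals then yields, for all small $r$,
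\beq
\int_0^T\!\!\int_{\Gamma_r}|u^\nu|^2\le Cr(1+r/\nu).
\label{2.4}
\eeq

For $\Phi\in\Cal T$, define
\beq
\Cal F^\nu_t(\Phi)=\int_\Omega u^\nu\cdot\Phi\,\Big|_0^t
-\int_0^t\!\!\int_\Omega\bigl(u^\nu\cdot\pa_t\Phi+u^\nu\otimes u^\nu:\nabla\Phi
-\nu\,\omega^\nu\rot\Phi\bigr).
\label{2.5}
\eeq
Let $\mathbf t$ be the positively oriented unit tangent to $\pa\Omega$. Since
$\Delta u^\nu=\nabla^\perp\omega^\nu$, we have
\beq
\Cal F^\nu_t(\Phi)=\nu\int_0^t\!\!\int_{\pa\Omega}\omega^\nu\,\Phi\cdot\mathbf t,
\label{2.6}
\eeq
the time integral being improper at $0$. Thus $\Cal F_t^\nu(\Phi)$ depends only
on the trace of $\Phi$. We write
$|\Cal F^\nu(\Phi)|=\sup_{t\le T}|\Cal F_t^\nu(\Phi)|$.

\begin{proposition}\label{p2.1}
Let $\Phi\in\Cal T$ have trace $\phi$. Then
$|\Cal F^\nu(\Phi)|\le C\|\phi\|_{C^2}$, and, for $\nu\le r_1<r_2$,
\beq
|\Cal F^\nu(\Phi)|\le C\|\phi\|_{C^2}\Bigl(\frac1{\log(r_2/r_1)}
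\int_0^T\!\!\int_{\Gamma_{r_2}}\frac{|u^\nu|\,|u^\nu\cdot n|}d
+\frac{r_2^2}\nu+\sqrt{r_2}+\sqrt{\frac\nu{r_1}}\Bigr).
\label{2.7}
\eeq
\end{proposition}
\demo
Replace $\Phi$ by $\Phi_r$ in (\ref{2.5}). For $r\ge\nu$,
(\ref{2.2})--(\ref{2.4}) give
$$
|\Cal F^\nu(\Phi)|\le C\|\phi\|_{C^2}\Bigl(\frac1r\int_0^T\!\!\int_{\Gamma_r}
|u^\nu|\,|u^\nu\cdot n|+\frac{r^2}\nu+\sqrt r+\sqrt{\frac\nu r}\Bigr).
$$
For the first claim take $r=\nu$ and use (\ref{2.4}). For the second, average
over $[r_1,r_2]$ with respect to $dr/r$.
\qed

\begin{proposition}\label{p2.2}
Let $u_0$ be smooth, and let $\tilde g\in\Cal T$ have trace $g$. Then
\beq
\sup_{t\le T}\|u^\nu-u^E\|^2+\nu\int_0^T\|\omega^\nu\|^2\,dt
\le C\bigl(\|u_0^\nu-u_0\|^2+\nu+|\Cal F^\nu(\tilde g-u^E)|\bigr).
\label{2.8}
\eeq
Moreover, (\ref{1.4}) holds if and only if $|\Cal F^\nu(\Phi)|\to0$ for all
$\Phi\in\Cal T$.
\end{proposition}
\demo
By (\ref{2.6}), the energy identity reads
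\beq
\frac12\|u^\nu(t)\|^2+\nu\int_0^t\|\omega^\nu\|^2
=\frac12\|u_0^\nu\|^2+\Cal F^\nu_t(\tilde g).
\label{2.9}
\eeq
Combine this with (\ref{2.5}) for $\Phi=u^E$ and with the Euler equation.
For $\tilde u=u^\nu-u^E$ we get
$$
\frac12\|\tilde u\|^2\Big|_0^t+\nu\int_0^t\|\omega^\nu\|^2
=\int_0^t\!\!\int_\Omega\bigl(\nu\,\omega^\nu\rot u^E
-\tilde u\otimes\tilde u:\nabla u^E\bigr)+\Cal F^\nu_t(\tilde g-u^E).
$$
Gronwall's inequality gives (\ref{2.8}), and with it one half of the last
assertion. For the other half, pass to the limit in (\ref{2.5}), using
(\ref{1.4}) and (\ref{2.3}).
\qed

We flatten the boundary conformally. Let $\TT=\RR/2\pi\mathbb Z$ and $z=x+iy$.
Given a component of $\pa\Omega$, map the unit disk conformally onto the side of
this curve (in the Riemann sphere) that contains $\Omega$, and precompose with
$e^{iz}$. For small $y_0$ we get a conformal diffeomorphism $Z$, smooth up to the
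boundary, from $\TT\times[0,y_0]$ onto a collar of the component. In the collar,
$u=\nabla^\perp\Psi$ with $\Psi=0$ on the wall. Put
\beq
\psi=\Psi\circ Z,\quad v=\nabla^\perp\psi,\quad
\zeta=\rot v=|Z'|^2\,\omega\circ Z.
\label{2.10}
\eeq
Then $\dv v=0$, and $v_2=0$ on $y=0$. At corresponding points,
\beq
d\sim y,\quad |u|\sim|v|,\quad |u\cdot n|\le C(|v_2|+y|v|),\quad
|\nabla v|\le C(|\nabla u|+|u|).
\label{2.11}
\eeq

\section{Rigidity of fields with small Lamb vector}\label{sec:3}

To a smooth divergence free field $v$, with $\zeta=\rot v$, we associate the
complex velocity $w=v_1-iv_2$. With $\db=(\pa_x+i\pa_y)/2$,
\beq
\db w=-\frac i2\,\zeta,\qquad \db(w^2)=-iw\zeta.
\label{3.1}
\eeq
So if the Lamb vector is small in $L^1$, then $w^2$ is almost holomorphic. To
conclude the same for $w$, we must prevent $w$ from switching between the two
square roots.

Write $\Cal C\lambda=(\pi z)^{-1}*\lambda$, so that $\db\,\Cal C\lambda=\lambda$.
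The analytic capacity $\gamma(E)$ of a compact set $E\subset\CC$ is the supremum
of $|\lim_{z\to\infty}zf(z)|$ over all $f$ holomorphic on $\CC\setminus E$ with
$|f|\le1$ and $f(\infty)=0$. Tolsa's theorem \cite{T} states that, with an
absolute constant $C$,
\beq
\gamma(E)\le C\sup\bigl\{\sigma(E):\sigma\text{ a positive measure on }E,\
\|\Cal C\sigma\|_{L^\infty(\CC)}\le1\bigr\}.
\label{3.2}
\eeq

\begin{lemma}\label{l3.1}
Let $E\subset\CC$ be compact.

{\rm(a)} If $\lambda\in L^\infty(\CC)$ has compact support and
$\re\Cal C\lambda\le-s<0$ on $E$, then $\gamma(E)\le C\|\lambda\|_{L^1}/s$.

{\rm(b)} If $D$ is a disk, $\varphi\in C_0^\infty(D)$, and $b\in L^\infty(D)$ is
holomorphic on $D\setminus E$, then
$|\int b\,\db\varphi|\le C_\varphi\|b\|_{L^\infty}\gamma(E)$.
\end{lemma}
\demo
For $\sigma$ as in (\ref{3.2}), Fubini's theorem gives
$$
s\,\sigma(E)\le\Bigl|\int\Cal C\lambda\,d\sigma\Bigr|
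=\Bigl|\int\lambda\,\Cal C\sigma\Bigr|\le\|\lambda\|_{L^1},
$$
which proves (a). Part (b) is Vitushkin's localization. The function
$f=\varphi b-\Cal C(b\,\db\varphi)$ is holomorphic off $E$ and bounded by
$C_\varphi\|b\|_{L^\infty}$, and $zf(z)\to-\pi^{-1}\int b\,\db\varphi$ as
$z\to\infty$.
\qed

We also use the following elementary fact. Suppose smooth functions $F_k$ are
bounded in $L^1(\Cal O)$, and $\db F_k\to0$ in $L^1_{\loc}(\Cal O)$. On any disk
$D'\subset\subset\Cal O$, write
\beq
F_k=h_k+\Cal C\lambda_k,\qquad \lambda_k=1_{D'}\,\db F_k.
\label{3.3}
\eeq
Then $\Cal C\lambda_k\to0$ in $L^1(D')$, while the $h_k$ are holomorphic and
bounded in $L^1(D')$. Hence a subsequence of $F_k$ converges in
$L^1_{\loc}(\Cal O)$ to a holomorphic function $F$, and $h_k\to F$ locally
uniformly in $D'$.

\begin{proposition}\label{p3.2}
Let $\Cal O\subset\CC$ be open and connected. Let $v_k$ be smooth, divergence
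free, and bounded in $L^2(\Cal O)$, with $|v_k|\,|\zeta_k|\to0$ in
$L^1_{\loc}(\Cal O)$. Then a subsequence of $w_k$ converges in
$L^2_{\loc}(\Cal O)$ to a holomorphic function.
\end{proposition}
\demo
We may assume that $w_k\to w$ weakly in $L^2$, and that $F_k=w_k^2\to F$ as
above. If $F\equiv0$ we are done. Otherwise let $F(z_0)\ne0$. Choose disks
$D\subset\subset D'$ about $z_0$ on which $|F-F(z_0)|\le|F(z_0)|/4$, and a
holomorphic square root $f$ of $F$ there. Put $q_k=w_k/f$ and
$$
S_k^+=\{z\in D:\re q_k>0\},\quad S_k^-=D\setminus S_k^+,\quad
E_k=\{z\in\overline D:\re q_k=0\}.
$$
On $E_k$ we have $w_k^2=-|q_k|^2F$, so (\ref{3.3}) gives
$$
\Cal C\lambda_k=-(1+|q_k|^2)F+(F-h_k).
$$
Hence $\re(\Cal C\lambda_k/F(z_0))\le-1/2$ on $E_k$ for large $k$, and Lemma
\ref{l3.1}(a) yields $\gamma(E_k)\to0$.

Let $\vartheta$ be a weak$^*$ limit point of $1_{S_k^+}$ in $L^\infty(D)$. The
functions
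$$
1_{S_k^+}\quad\text{and}\quad 1_{S_k^+}\,\Cal C(1_{S_k^-})
$$
are uniformly bounded and holomorphic on $D\setminus E_k$. By Lemma
\ref{l3.1}(b), their weak$^*$ limits are holomorphic on $D$. The first limit is
$\vartheta$, which is real and hence constant. Then
$\Cal C(1_{S_k^-})\to(1-\vartheta)\Cal C(1_D)$ pointwise and boundedly, so the
second limit is $\vartheta(1-\vartheta)\Cal C(1_D)$. Since $\db\,\Cal C(1_D)=1$
on $D$, we conclude that $\vartheta=0$ or $\vartheta=1$.

Now $|q_k\mp1|^2\le|q_k^2-1|$ on $S_k^\pm$, and $q_k^2\to1$ in $L^1(D)$. Therefore
$w=f$ on $D$ or $w=-f$ on $D$. So $w^2=F$ a.e.\ in $\Cal O$, and $w$ is holomorphic
off the zeros of $F$, which are removable singularities. Finally,
$|w_k|^2\to|F|=|w|^2$ in $L^1_{\loc}$, so the convergence is strong.
\qed

\section{A nonlinear Hardy inequality}\label{sec:4}

In this section $v$ is smooth up to $y=0$ and divergence free, and $v_2=0$ on
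$y=0$. We argue by decay of an excess, in the manner of Campanato. Let
$V(w)=|w|w$. For $w,a\in\CC$,
\beq
\tfrac12|w-a|(|w|+|a|)\le|V(w)-V(a)|\le|w-a|(|w|+|a|).
\label{4.1}
\eeq
With $Q_r(x)=(x-r,x+r)\times(0,r)$ and $Q_r=Q_r(0)$, define
\beq
\beta(x,r)=\frac1{r^2}\min_{c\in\RR}\int_{Q_r(x)}|V(w)-c|.
\label{4.2}
\eeq
The constant $c$ is real, so $\beta$ controls $|\im V(w)|=|v|\,|v_2|$.

\begin{lemma}\label{l4.1}
There is an absolute constant $C_0$ with the following property. Given $R\ge8$
and $\ep>0$, there is $\eta\in(0,1)$ such that every $v$ as above on
$\overline{Q_R}$ satisfies
\beq
\beta(0,1)\le\frac{C_0}R\,\beta(0,R)+\ep\,\Theta
+\frac1\eta\int_{Q_R\cap\{y>\eta\}}|v|\,|\zeta|,
\label{4.3}
\eeq
where $\Theta=\sum_{j\ge0}2^{-j/2}\int_{-3R/4}^{3R/4}\beta(x,2^{-j})\,dx$.
\end{lemma}
\demo
We begin with two observations.

First, $\Theta$ prevents concentration at the wall. Let $c$ be a minimizer for
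$\beta(0,R)$, let $s=2^{-l}\le1$, and let $|x|\le3R/4$. Comparing the minimizing
constants along the chain
$Q_s(x)\subset Q_{2s}(x)\subset\dots\subset Q_1(x)\subset Q_R$, we get
$$
\frac1{s^2}\int_{Q_s(x)}|V(w)-c|\le C\sum_{j=0}^l\beta(x,2^{-j})+CR^2\beta(0,R).
$$
Integration in $x$ gives
\beq
\int_{Q_{R/2}\cap\{y<s\}}|V(w)-c|\le C_R\,s^{1/2}\bigl(\Theta+\beta(0,R)\bigr).
\label{4.4}
\eeq

Second, let $f\in L^1(Q_{R/2})$ be holomorphic, and suppose that
\beq
\re\int_{Q_{R/2}}f\,\db\varphi=0\quad\text{for all real }
\varphi\in C_0^\infty\bigl((-R/2,R/2)^2\bigr).
\label{4.5}
\eeq
Extend $f$ by $f(\bar z)=\overline{f(z)}$. The associated vector field is weakly
divergence free, by (\ref{4.5}). It is also weakly curl free: only test functions
odd in $y$ matter, and these can be cut off near $y=0$ because $f\in L^1$. So the
extension is holomorphic, $f(0)$ is real, and
\beq
\sup_{Q_1}|f|\le CR^{-2}\|f\|_{L^1(Q_{R/2})},\quad
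\sup_{Q_1}|f-f(0)|\le CR^{-3}\|f\|_{L^1(Q_{R/2})}.
\label{4.6}
\eeq
Since $2\re(w\,\db\varphi)=v\cdot\nabla\varphi$, condition (\ref{4.5}) is satisfied
by $w-a$ for every real $a$.

Now suppose (\ref{4.3}) fails for a field $v_k$ with $\eta=1/k$, for each $k\ge2$.
All terms are homogeneous of degree $2$ in $v$, so we may assume
\beq
\beta_k(0,1)=1,\quad \beta_k(0,R)\le\frac R{C_0},\quad \Theta_k\le\frac1\ep,\quad
|v_k|\,|\zeta_k|\to0\ \text{in}\ L^1_{\loc}(Q_R).
\label{4.7}
\eeq
After changing the sign of $v_k$ if necessary, a minimizer for $\beta_k(0,R)$ has
the form $a_k^2$ with $a_k\ge0$. Put $e_k=|w_k-a_k|(|w_k|+a_k)$. By (\ref{4.1})
and (\ref{4.4}),
\beq
\int_{Q_R}e_k\le\frac{2R^3}{C_0},\qquad
\lim_{s\searrow0}\ \sup_k\int_{Q_{R/2}\cap\{y<s\}}e_k=0.
\label{4.8}
\eeq
We show that $1\le C/C_0$ with $C$ absolute, which is a contradiction if $C_0$ is
large. Passing to a subsequence, we have two cases.

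\smallskip
{\it Case 1: $a_k\to a<\infty$.} As $|w_k-a_k|^2\le e_k$, Proposition \ref{p3.2}
and (\ref{4.8}) show that a subsequence of $w_k$ converges in $L^2(Q_{R/2})$ to a
holomorphic $w$. Then $f=w-a$ satisfies (\ref{4.5}). By (\ref{4.1}), (\ref{4.6})
and the Cauchy-Schwarz inequality,
$$
1\le\int_{Q_1}|V(w)-V(w(0))|
\le\frac C{R^3}\int_{Q_{R/2}}\bigl(a|f|+|f|^2\bigr)\le\frac C{C_0}.
$$

{\it Case 2: $a_k\to\infty$.} The functions $F_k=w_k^2-a_k^2$ satisfy
$|F_k|\le e_k$. As in (\ref{3.3}), we may assume $F_k\to F$ in
$L^1_{\loc}(Q_R)$, with $F$ holomorphic and $\|F\|_{L^1(Q_R)}\le2R^3/C_0$. We
claim that the $e_k$ are uniformly integrable on compact subsets of $Q_R$.

Take disks $D\subset\subset D'\subset\subset Q_R$, and define $S_k^\pm$ and $E_k$
as in the proof of Proposition \ref{p3.2}, with $w_k$ in place of $q_k$. On
$S_k^-$ we have $e_k\ge a_k^2$, so $|S_k^-|=O(a_k^{-2})$. On $E_k$ we have
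$F_k\le-a_k^2$, while $h_k$ is bounded on $\overline D$. Hence
$\gamma(E_k)=O(a_k^{-2})$, by Lemma \ref{l3.1}(a). The function
$b_k=\Cal C(1_{S_k^-})$ satisfies $|b_k|\le C|S_k^-|^{1/2}=O(a_k^{-1})$. So for
$\varphi\in C_0^\infty(D)$,
\beq
\int_{S_k^-}\varphi=-\int 1_{S_k^+}b_k\,\db\varphi-\int_{S_k^-}b_k\,\db\varphi
=O(a_k^{-3}),
\label{4.9}
\eeq
where Lemma \ref{l3.1}(b) is applied to the first term. On $S_k^+$ we have
$|w_k|+a_k\le2|w_k+a_k|$, and everywhere $e_k\le2|w_k|^2+2a_k^2$. Thus
$$
e_k\le2|F_k|+4a_k^2\,1_{S_k^-}\quad\text{on }D.
$$
By (\ref{4.9}), the last term tends to $0$ in $L^1_{\loc}(D)$. This proves the
claim. In view of (\ref{4.8}), the $e_k$ are then uniformly integrable on
$Q_{R/2}$.

By (\ref{4.8}) we also have $w_k-a_k\to0$ in measure. Consequently
$$
2a_k(w_k-a_k)=F_k-(w_k-a_k)^2\to F,\qquad
V(w_k)-a_k^2\to\tfrac12(F+\re F)
$$
in measure on $Q_{R/2}$. For the second limit we used
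$V(a+\xi)=a^2+a\xi+a\re\xi+O(|\xi|^2)$. Both sequences are dominated by $2e_k$,
so they converge in $L^1(Q_{R/2})$. The first shows that $F$ satisfies
(\ref{4.5}). The second, with (\ref{4.6}), gives
$$
1\le\lim_{k\to\infty}\int_{Q_1}|V(w_k)-a_k^2-F(0)|
\le\int_{Q_1}|F-F(0)|\le\frac C{C_0}.
$$
\qed

For $v$ periodic in $x$, set
\beq
\ell(r)=\int_{\TT\times(0,r)}|v|\,|\zeta|,\qquad
\Cal E(r)=\frac1r\int_{\TT\times(0,r)}|v|^2.
\label{4.10}
\eeq

\begin{proposition}\label{p4.2}
If $v$ is as above on $\TT\times[0,Y]$, then, with $C$ absolute,
\beq
\int_{\TT\times(0,Y)}\frac{|v|\,|v_2|}y\le C\bigl(\ell(Y)+\Cal E(Y)\bigr).
\label{4.11}
\eeq
\end{proposition}
\demo
Let $B(r)=\int_\TT\beta(x,r)\,dx$. Then
\beq
\frac2r\int_{\TT\times(0,r)}|v|\,|v_2|\le B(r)\le2\,\Cal E(r).
\label{4.12}
\eeq
Since $V(w)$ is Lipschitz, and real on $y=0$, we have $B(r)=O(r)$ as $r\to0$.
Fix $R=\max(8,4C_0)$ and $\ep=1/(32R)$. Apply (\ref{4.3}) to
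$v(x_0+r\,\cdot)$ and integrate over $x_0\in\TT$. For $r\le Y/R$ this gives
$$
B(r)\le\frac14B(Rr)+\frac1{16}\sum_{j\ge0}2^{-j/2}B(2^{-j}r)
+\frac{2R}\eta\bigl(\ell(Rr)-\ell(\eta r)\bigr).
$$
Integrate with respect to $dr/r$. The finite quantity $I=\int_0^{Y/R}B(r)\,dr/r$
satisfies
$$
I\le\frac12I+\frac14\int_{Y/R}^YB(r)\,\frac{dr}r
+\frac{2R}\eta\Bigl(\log\frac R\eta\Bigr)\ell(Y).
$$
Hence $I\le C(\ell(Y)+\Cal E(Y))$. By (\ref{4.12}), $I$ bounds the part of the
integral in (\ref{4.11}) where $y<Y/2R$. The remaining part is at most
$2R\,\Cal E(Y)$.
\qed

Theorem \ref{t1.1} follows from (\ref{4.11}) with $Y=y_0$ and (\ref{2.11}),
applied at each component of $\pa\Omega$.

\section{Vanishing viscosity limits under bounds on the Lamb vector}\label{sec:5}

Take $r_1=\nu^{7/8}$ and $r_2=\nu^{5/8}$ in (\ref{2.7}). Theorem \ref{t1.1} and
(\ref{2.3}) give
\beq
|\Cal F^\nu(\Phi)|\le C_\Phi\,\frac{1+L(\nu)}{\log(1/\nu)},\quad \Phi\in\Cal T,
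\label{5.1}
\eeq
for arbitrary $u_0\in H$. Together with (\ref{2.8}), this proves Theorem
\ref{t1.2}(a). For part (b) we need the following.

\begin{proposition}\label{p5.1}
The set of $u\in H\cap C^\infty(\Ombar)$ such that
$$
\Lambda(u)=\int_\Omega|u|\,|\rot u|+\int_{\pa\Omega}|u|^2\le1
$$
is precompact in $L^2(\Omega)$.
\end{proposition}
\demo
Take a sequence $u_k$ in this set, with complex velocities $w_k$. By (\ref{3.1}),
$1_\Omega w_k^2$ is the Cauchy transform of a measure on $\Ombar$ of mass at most
$1$. Such transforms form a precompact subset of $L^1(\Omega)$. So we may assume
that $w_k^2\to F$ in $L^1(\Omega)$, that $w_k\to w$ weakly in $L^2(\Omega)$, and
that $|u_k|\,|\rot u_k|\to\mu$ weak$^*$ as measures. It suffices to show $F=w^2$,
for then $\|w_k\|\to\|w\|$.

Almost every $z_0\in\Omega$ is a Lebesgue point of $F$ and of $w$, and satisfies
$\mu\{|z-z_0|\le r\}=O(r^2)$. Fix such a point, and consider
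$\tilde w_j(z)=w_{k_j}(z_0+z/j)$ on the unit disk. If $k_j$ increases fast enough,
then $\tilde w_j^2\to F(z_0)$ in $L^1$, the mean of $\tilde w_j$ over $|z|<1/2$
tends to $w(z_0)$, and the Lamb vector of $\tilde w_j$ has $L^1$ norm $O(1/j)$.
By Proposition \ref{p3.2}, a subsequence converges in $L^2_{\loc}$ to a
holomorphic function with square $F(z_0)$. This function is constant, so it
equals $w(z_0)$.
\qed

Let $P_N$ be the orthogonal projection of $H$ onto the span of the first $N$
eigenfunctions of the Stokes operator. By Proposition \ref{p5.1} and homogeneity,
$\|u-P_Nu\|^2\le\ep_N\Lambda(u)$, with $\ep_N\to0$. Hence
\beq
\int_0^T\|u^\nu-P_Nu^\nu\|^2\,dt\le\ep_N\bigl(L(\nu)+C\bigr).
\label{5.2}
\eeq
For fixed $N$, (\ref{1.1}) and (\ref{2.3}) show that $P_Nu^\nu$ is bounded in
$H^1(0,T)$. So if $L(\nu)$ is bounded, a subsequence of $u^\nu$ converges in
$L^2((0,T)\times\Omega)$, and weakly in $H$ for each $t$. Passing to the limit in
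(\ref{2.5}) and using (\ref{5.1}), we obtain (\ref{1.10}). This proves Theorem
\ref{t1.2}(b).

We turn to Theorem \ref{t1.3}. If (i) holds, Proposition \ref{p2.2} gives
$\nu\int_0^T\|\omega^\nu\|^2\,dt\to0$. Then (iv) follows from (\ref{2.4}) and the
Cauchy-Schwarz inequality. Clearly (iv) implies (ii) and (iii). To go from (ii)
to (i), we must bound the term $\Cal E$ in (\ref{4.11}) inside a Kato layer.

\begin{lemma}\label{l5.2}
In the setting of Proposition \ref{p4.2}, if $r\le Y/4$, then
\beq
\Cal E(r)\le C\Bigl(\ell(Y)+\int_\TT|v(x,0)|^2\,dx+\frac{r^2}{Y^2}\,\Cal E(Y)\Bigr).
\label{5.3}
\eeq
\end{lemma}
\demo
For $0<y<r$, consider
$$
k(z,z')=\frac{(2ir)^2}{(z'-z)(z'-z+2ir)^2}.
$$
In $y'\ge0$ its only pole is at $z'=z$, with residue $1$, and
$|k|\le Cr^2|z-z'|^{-1}(r+|z-z'|)^{-2}$. Lift $F=\chi(y/Y)w^2$ to the upper half
plane. The Cauchy-Pompeiu formula gives
$$
|w(z)|^2\le C\int_{y'>0}|k(z,z')|\,|\db F(z')|\,dx'\,dy'
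+C\int_\RR|k(z,x')|\,|w(x')|^2\,dx'.
$$
Here $|\db F|\le1_{\{y'<Y\}}|v|\,|\zeta|+CY^{-1}1_{\{Y/2<y'<Y\}}|v|^2$. The
quantity $r^{-1}\int_{\RR\times(0,r)}|k(z,z')|\,dx\,dy$ is bounded, and is at most
$Cr^2/Y^2$ when $y'>Y/2$. Integrating over $\TT\times(0,r)$ and using periodicity,
we get (\ref{5.3}).
\qed

Let $K$ be large, and let $Y=c_1K\nu$, with $c_1$ chosen so that $\{y<Y\}$ lies
in $\Gamma_{K\nu}$. By (\ref{2.4}), $\int_0^T\Cal E(Y)\,dt\le CK$. Apply
(\ref{5.3}) with $r=K^{1/2}\nu$, and then (\ref{4.11}) on $\TT\times[0,r]$. For a
suitable $c_2>0$ and $r_2=c_2K^{1/2}\nu$ we obtain
$$
\limsup_{\nu\searrow0}\int_0^T\!\!\int_{\Gamma_{r_2}}
\frac{|u^\nu|\,|u^\nu\cdot n|}d\le C(1+L_K).
$$
Now (\ref{2.7}), with $r_1=K^{1/4}\nu$, gives
\beq
\limsup_{\nu\searrow0}|\Cal F^\nu(\Phi)|\le C_\Phi\,\frac{1+L_K}{\log K}.
\label{5.4}
\eeq
By Proposition \ref{p2.2}, (ii) implies (i).

\medskip\noindent
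{\it Remark.} The logarithm is the natural limit of this method. Choose a real
$a\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}a(2^jy)^2=1$ for $y>0$. Let
$\nu=2^{-J}$ and
$$
v=\nabla^\perp\sum_{j=1}^J2^{-j}a(2^jy)\cos\bigl(2^j(x+y)\bigr).
$$
Then $|v|\le C$, $\nu\|\nabla v\|_{L^2}^2\le C$, and
$\int|v|\,|\zeta|\le C\log(1/\nu)$. Yet the mean of $v_1v_2$ in $x$ equals $-1/2$
for all $y\in(\nu,1/2)$, so momentum crosses every height at a fixed rate. These
fields are not solutions of (\ref{1.1}).

\section{Bounds on the vorticity alone}\label{sec:6}

Here we complete the proof of Theorem \ref{t1.3} by showing that (iii) implies
(i). We first show that the friction, averaged at Kato's scale, is uniformly
integrable; a sharper estimate of this type is due to Vasseur and Yang \cite{VY}.
We then show that it is small in measure. For this we use Schochet's
symmetrization \cite{S}, whose boundedness up to the wall was established in
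\cite{ILN}.

Work in the coordinates (\ref{2.10}), and write $\omega$ for $\omega^\nu\circ Z$.
Let $\tau_t=\nu\int_0^t\omega(s,\cdot,0)\,ds$, a distribution on $\TT$. By
(\ref{1.6}), $\int u\otimes u:\nabla\Phi=-\int\omega\,u\cdot\nabla\varphi$ when
$\Phi=\nabla^\perp\varphi$ is tangent to the wall, and this expression is
conformally invariant. So for $\phi\in C^\infty(\TT)$ and
\beq
X=\bigl(\phi(x)\theta_\delta'(y),\,-\phi'(x)\theta_\delta(y)\bigr),
\label{6.1}
\eeq
the identities (\ref{2.5})--(\ref{2.6}) become
\beq
\langle\tau_t,\phi\rangle=\int v\cdot X\,\Big|_0^t
-\int_0^t\!\!\int v\otimes v:\nabla X+\nu\int_0^t\!\!\int\omega\rot X.
\label{6.2}
\eeq
Let $\varrho_r$ be a standard even mollifier supported in $(-r,r)$, and put
$\tau_{t,r}=\tau_t*\varrho_r$.

\begin{lemma}\label{l6.1}
For $r\ge\nu$, $t\le T$, and measurable $E\subset\TT$, we have
$\int_E|\tau_{t,r}|\le C|E|^{1/4}$.
\end{lemma}
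\demo
Take $\phi=(1_E\operatorname{sgn}\tau_{t,r})*\varrho_r$ and $\delta=\ep\nu$ in
(\ref{6.1}), with $0<\ep\le1$. Then $|X|\le C$, $|\pa_yX_1|\le C/\delta$, the
other entries of $\nabla X$ are $O(1/r)$, and
$\|\nabla X\|_{L^2}^2\le C|E|/\delta$. By (\ref{2.3})--(\ref{2.4}),
$$
\int_0^T\!\!\int_{y<\delta}|v|^2\le C\delta,\qquad
\int_0^T\!\!\int_{y<\delta}v_2^2\le C\delta^2/\nu.
$$
So the three terms in (\ref{6.2}) are bounded by $C\delta^{1/2}$, $C\ep^{1/2}$ and
$C(|E|/\ep)^{1/2}$. Choose $\ep=(|E|/2\pi)^{1/2}$.
\qed

Let $K$ be large and $Y=c_1K\nu$, as in \S\ref{sec:5}. Define a periodic measure
on the upper half plane by
$$
d\mu=1_{\{y<Y\}}\,\|\zeta(\cdot,x,y)\|_{L^2(0,T)}\,dx\,dy.
$$
Its mass $m$ per period satisfies $\limsup_{\nu\searrow0}m\le M_K$.

\begin{lemma}\label{l6.2}
For small $\nu$ there is $r\in[K^{1/4}\nu,K^{1/2}\nu]$ such that, for all
$t\le T$,
\beq
\int_\TT\min(1,|\tau_{t,r}|)\,dx\le C\,\frac{1+m}{\sqrt{\log K}}+C\sqrt r.
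\label{6.3}
\eeq
\end{lemma}
\demo
We let $r$ run over the numbers $2\pi2^{-j}$ in the given interval. There are at
least $c\log K$ of them. Take $\phi=\varrho_r(\cdot-x_0)$ and $\delta=r$ in
(\ref{6.1}), and regard $X$ as a field on the half plane, supported in
$\overline{Q_r(x_0)}$. Then
\beq
|X_1|\le C/r,\quad |X_2|\le Cy/r^2,\quad |\nabla X|\le C/r^2.
\label{6.4}
\eeq
As functions of $x_0$, the first and third terms in (\ref{6.2}) have $L^1$ norms
at most $C\sqrt r$ and $C\sqrt{\nu/r}\le CK^{-1/8}$. By (\ref{1.6}), it remains to
estimate
$$
\Cal N_r(x_0)=\int_0^t\!\!\int\zeta\,X\cdot\nabla\psi.
$$
Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the potential of $1_{\{y<Y\}}\zeta$
for the Green function of the half plane,
$$
G(z,z')=-\frac1{4\pi}\log(1+q),\qquad q=\frac{4yy'}{|z-z'|^2}.
$$
Split $\Cal N_r=\Cal N^1_r+\Cal N^2_r$ accordingly, and set
$$
A_r(x_0)=\frac1{r^2}\int_{Q_r(x_0)}y\,d\mu,\qquad
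P(x_0)=\int\frac{y'}{|x_0-z'|^2}\,d\mu(z').
$$
By Fubini's theorem,
\beq
\sum_r\int_\TT A_r\le4m,\qquad \int_\TT P=\pi m.
\label{6.5}
\eeq

Consider $\Cal N_r^1$. The operator $X(z)\cdot\nabla_z+X(z')\cdot\nabla_{z'}$,
applied to $\log q$, gives a function bounded by $C/r^2$, by (\ref{6.4}). Since
$q/(1+q)=4yy'/|z-\bar z'|^2$, symmetrization and the Cauchy-Schwarz inequality in
time yield
\beq
|\Cal N^1_r(x_0)|\le\frac C{r^2}\int_{Q_r(x_0)}\int
\frac{yy'}{|z-\bar z'|^2}\,d\mu(z')\,d\mu(z).
\label{6.6}
\eeq
Let $\rho=\max(y,y',|x-x'|)$, so $\rho\le|z-\bar z'|$. If $\rho>r$, then
$|x_0-z'|\le3|z-\bar z'|$, and such pairs contribute at most $CA_rP$. For the
other pairs, attach to each dyadic interval $I\subset\TT$ the number
$$
a_I=\frac1{|I|}\int_{3I\times(0,|I|]}y\,d\mu,\qquad\text{so that}\quad
\sum_Ia_I\le6m.
$$
Assign the pair $(z,z')$ to the interval $I\ni x$ with $|I|/2<\rho\le|I|$. The
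pairs with $\rho\le r$ then contribute at most $CW_r(x_0)$, where
$W_r=r^{-2}\sum a_I^2$, summed over those $I$ with $|I|\le r$ that meet
$(x_0-r,x_0+r)$. Each $I$ occurs for a set of $x_0$ of measure at most $3r$. Since
$\min(1,\cdot)$ is subadditive,
\beq
\sum_r\int_\TT\min(1,W_r)\le\sum_I\sum_r3\min(r,a_I^2/r)\le C\sum_Ia_I\le Cm.
\label{6.7}
\eeq

Next, $\psi_2$ vanishes on $y=0$ and extends harmonically to $|y|<Y$. By
(\ref{6.4}), $|\Cal N_r^2|\le CA_rP_r$, where
$$
P_r(x_0)=\|\pa_y\psi_2(\cdot,x_0,0)\|_{L^2(0,T)}
+r\,\Bigl\|\sup_{Q_r(x_0)}|\nabla^2\psi_2|\Bigr\|_{L^2(0,T)}.
$$
The first term is at most $C(1+P(x_0))$, since $\pa_y\psi$ is bounded on the wall
by (\ref{1.2}). For the second, note that $\nabla^2\psi_1$ and $1_{\{y<Y\}}\zeta$
have the same norm in $L^2(\TT\times\RR^+)$. The mean value property and
(\ref{2.3}) give
$$
\int_\TT\int_0^T\sup_{Q_r(x_0)}|\nabla^2\psi_2|^2\,dt\,dx_0
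\le\frac CY\int_0^T\!\!\int_{y<Y}|\nabla^2\psi_2|^2\le\frac C{Y\nu}\le\frac C{r^2}.
$$
Hence $\int_\TT P_r\le C(1+m)$. Using $\min(1,ab)\le\sqrt{ab}$, we arrive at
$$
\int_\TT\min(1,|\Cal N_r|)\le C\int_\TT\min(1,W_r)
+C(1+m)^{1/2}\Bigl(\int_\TT A_r\Bigr)^{1/2}.
$$
The right side does not depend on $t$. By (\ref{6.5}) and (\ref{6.7}), its average
over $r$ is at most $C(1+m)/\sqrt{\log K}$.
\qed

Denote the right side of (\ref{6.3}) by $\kappa$. The set $\{|\tau_{t,r}|>1\}$ has
measure at most $\kappa$, so Lemma \ref{l6.1} gives
$\|\tau_{t,r}\|_{L^1}\le\kappa+C\kappa^{1/4}$. Applying the first bound of
Proposition \ref{p2.1} to $\phi-\phi*\varrho_r$, we get
\beq
\sup_{t\le T}|\langle\tau_t,\phi\rangle|\le
C(\kappa+\kappa^{1/4}+r)\|\phi\|_{C^3(\TT)}.
\label{6.8}
\eeq
A time dependent test function in (\ref{2.6}) is handled by an integration by
parts in $t$. Now let $\nu\searrow0$, and then let $K\to\infty$ along a sequence
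furnished by (iii). We find that $|\Cal F^\nu(\Phi)|\to0$ for all $\Phi\in\Cal T$,
and (i) follows from Proposition \ref{p2.2}. Theorem \ref{t1.3} is proved.

\section{Sobolev convergence and vorticity concentration}\label{sec:7}

The description of the limit given in \cite{LMNT} for circularly symmetric flows
is valid for any flow that obeys the two bounds (\ref{1.5}).

\begin{proposition}\label{p7.1}
Let $u_0$ be smooth, and assume (\ref{1.5}) for $0<t\le T$. Then, uniformly in
$t\in(0,T]$,
\beq
u^\nu(t)\to u^E(t)\ \text{ in }\ H^{s,q}(\Omega),\quad
1<q<\infty,\ \ 0\le s<1/q.
\label{7.1}
\eeq
Also, for each $t\in(0,T]$, with $\sigma$ denoting arc length on $\pa\Omega$,
\beq
\omega^\nu(t)\to\rot u^E(t)+\bigl((g-u^E)(t)\cdot\mathbf t\bigr)\sigma,
\quad\text{weak}^*\text{ in }C(\Ombar)'.
\label{7.2}
\eeq
\end{proposition}
\demo
Since $L(\nu)$ is bounded, Theorem \ref{t1.2} gives convergence in $L^2$, hence
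in $L^{p_0}$ for all $p_0<\infty$. By (\ref{3.1}), $1_\Omega(u_1^\nu-iu_2^\nu)$
is the Cauchy transform of a measure of bounded mass. So $u^\nu(t)$ is bounded in
$H^{s_1,p_1}(\Omega)$ whenever $p_1>1$ and $0<s_1<2/p_1-1$. Take
$\vartheta\in(s,1/q)$, $p_0$ large, and $(s_1,p_1)$ close to $(1,1)$. Then
$[L^{p_0},H^{s_1,p_1}]_\vartheta\subset H^{s,q}$, and (\ref{7.1}) follows. For
(\ref{7.2}) we argue as in \cite{Ke}. Pass to the limit in
$$
\int_\Omega\omega^\nu\varphi=-\int_\Omega u^\nu\cdot\nabla^\perp\varphi
+\int_{\pa\Omega}\varphi\,g\cdot\mathbf t,\quad \varphi\in C^1(\Ombar),
$$
and use the $L^1$ bound to extend to $\varphi\in C(\Ombar)$.
\qed

\section{Flows in three dimensions}\label{sec:8}

The argument of \S\S\ref{sec:3}--\ref{sec:4} is planar. In three dimensions a
linear inequality can be used instead, at the price of a factor
$\|u^\nu\|_{L^\infty}$. Let $\Omega\subset\RR^3$ be smooth and bounded, and let
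$g=0$.

\begin{proposition}\label{p8.1}
Let $u^\nu$ be Leray-Hopf solutions of (\ref{1.1})--(\ref{1.3}), and let $u^E$ be
a smooth Euler solution on $[0,T]\times\Ombar$ with initial value $u_0$. Then
\beq
\sup_{t\le T}\|u^\nu-u^E\|^2\le C\|u_0^\nu-u_0\|^2+\frac C{\log(1/\nu)}
\Bigl(1+\int_0^T\|u^\nu\|_{L^\infty}\bigl(1+\|\omega^\nu\|_{L^1}\bigr)\,dt\Bigr).
\label{8.1}
\eeq
\end{proposition}
\demo
Formulas (\ref{2.1})--(\ref{2.5}) remain valid. By the weak form of (\ref{1.1}),
$\Cal F^\nu_t(\Phi)$ again depends only on the trace of $\Phi$, and the energy
inequality replaces (\ref{2.9}). So (\ref{2.7}) and (\ref{2.8}) hold. As in
(\ref{5.1}), it suffices to prove that
\beq
\int_\Omega\frac{|u\cdot n|}d\le C\bigl(\|\omega\|_{L^1}+\|u\|\bigr)
\label{8.2}
\eeq
for divergence free $u\in H^1_0(\Omega)$, with $\omega=\rot u$. Since $n$ is a
gradient,
$$
\Delta(u\cdot n)=\dv(n\times\omega)+2\sum_j\pa_j(u\cdot\pa_jn)-u\cdot\Delta n.
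$$
The last two terms contribute to $u\cdot n$ a function whose $H^1_0$ norm is at
most $C\|u\|$, and the classical Hardy inequality applies to it. Let $G$ be the
Dirichlet Green function. For the first term it is enough to show that
\beq
\int_\Omega\frac{|e\cdot\nabla_{x'}G(x,x')|}{d(x)}\,dx\le C
\label{8.3}
\eeq
for all $x'\in\Omega$ and all unit vectors $e\perp n(x')$. We use the standard
bounds
$$
|\nabla_{x'}^kG(x,x')|\le C|x-x'|^{-1-k}\min\bigl(1,d(x)/|x-x'|\bigr),\quad k=1,2.
$$
The case $k=1$ gives (\ref{8.3}) when $x'$ stays away from the wall. It also
bounds the integral over $|x-x'|\le4d(x')$ in general. In the remaining region,
note that $e\cdot\nabla_{x'}G(x,\cdot)$ vanishes at the boundary point nearest to
$x'$. By the case $k=2$, the integrand is then at most $Cd(x')|x-x'|^{-4}$, and
(\ref{8.3}) follows.
\qed

\end{document}
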